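\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\Ga{\mathbb{G}_\mathrm{a}}
\newcommand\Gm{\mathbb{G}_\mathrm{m}}
\newcommand{\tS}{{\widetilde S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\chr}{char}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Del Pezzo compactifications of arbitrary index]{Del Pezzo compactifications of $\Ga\rtimes\Gm$ of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the del Pezzo surfaces, with arbitrary normal singularities and in any characteristic, that are equivariant compactifications of a semidirect product $\Ga\rtimes\Gm$ or of one of its homogeneous spaces. For every Gorenstein index we obtain the optimal upper bound for the Picard number and, in characteristic zero, the optimal lower bound for the degree. We also prove an asymptotic formula for the number of log canonical types.
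\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the class of del Pezzo surfaces on which a semidirect product $\Ga\rtimes\Gm$ acts with a dense orbit. Let $K$ be an algebraically closed field. For $d\in\ZZ$, write $G_d$ for the semidirect product with group law $(u,t)(u',t')=(u+t^du',tt')$. A normal projective surface with a dense $G_d$-orbit is an \emph{equivariant compactification of a homogeneous space for $G_d$}. It is an \emph{equivariant compactification of $G_d$} if the stabiliser scheme of a general point is trivial. By a \emph{del Pezzo surface} we mean any normal projective surface $S$ for which $-K_S$ is $\QQ$-Cartier and ample. Its \emph{degree} is $K_S^2$, and its \emph{index} is the least $\iota\ge1$ such that $\iota K_S$ is Cartier.

One reason to look for such actions is that they give access to Manin's conjecture; see \cite{Wang,TTT}. With this in mind, Derenthal and Loughran \cite[Theorem~1]{DL} treated del Pezzo surfaces with rational double points in characteristic zero, which is the case $\iota=1$. They found $17$ types that compactify some $G_d$, all of degree at least $4$. Five further types, two of them cubic, compactify only a homogeneous space. We remove the assumptions on the singularities and on the characteristic.

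The answer is expressed in the following terms. A \emph{datum} $\Sigma$ consists of
\begin{itemize}
\item a pair $w=(n,d)$ of coprime positive integers,
\item a finite set $V$ of primitive vectors $(a,b)\in\ZZ^2$ with $b\ge0$, at least one of which has $a<0$,
\item finite sets $V_\lambda$ for $\lambda\in K^*$, almost all empty, of primitive vectors $(m,l)\in\ZZ^2$ with $0<l\le qdm$,
\end{itemize}
subject to \eqref{eq:adm} below. Here $q$ is the largest power of $\chr K$ dividing $n$, and $q=1$ in characteristic zero. For $\lambda\in\PP^1$ we define a \emph{chain} $C_\lambda$ of pairs $(m,l)$, ordered by decreasing $m/l$:
\begin{align*}
C_\lambda&=V_\lambda\cup\{(0,1)\}\qquad(\lambda\in K^*),\\
C_0&=\{(a/n,\,da-nb):(a,b)\in V,\ da>nb\}\cup\{(0,n)\},\\
C_\infty&=\{(a/n,\,nb-da):(a,b)\in V,\ da<nb\}.
\end{align*}
With $(m_\lambda,l_\lambda)$ the first member of $C_\lambda$, put
\[
e=\sum_{\lambda\in\PP^1}\frac{m_\lambda}{l_\lambda},\qquad \chi=2-\sum_{\lambda\in\PP^1}\Bigl(1-\frac1{l_\lambda}\Bigr).
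\]
We require that
\begin{equation}\label{eq:adm}
w\in V\quad\text{or}\quad e>0.
\end{equation}
In Section~\ref{sec:normal} we construct a compactification $S(\Sigma)$ of $U=\Spec K[x^{\pm1},y]$ with one boundary curve for each element of $V$ and of the $V_\lambda$. Along the curve $(a,b)\in V$, the functions $x,y$ have poles of orders $a,b$. Along the curve $(m,l)\in V_\lambda$, they have poles of orders $nm,dm$, and $y^n/x^d-\lambda$ vanishes to order $l$.

Put $A=1$ if $w\in V$, and $A=\chi/e$ otherwise. Put $B=d+n(b+1)/|a|$, where $(a,b)\in V$ gives the last member of $C_\infty$. We call $\Sigma$ \emph{convex} if $\chi>e$ in case $w\in V$, and if every chain $(m_1,l_1),\dots,(m_r,l_r)$ satisfies
\begin{equation}\label{eq:convex}
A>\sigma_1>\dots>\sigma_{r-1}>-B,\qquad\text{where }\ \sigma_j=\frac{l_{j+1}-l_j}{m_jl_{j+1}-m_{j+1}l_j}.
\end{equation}

\begin{theorem}\label{thm:main}
Up to isomorphism, the del Pezzo surfaces that are equivariant compactifications of a homogeneous space for some semidirect product $\Ga\rtimes\Gm$ are precisely the surfaces $S(\Sigma)$ with $\Sigma$ convex.

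For convex $\Sigma$, the surface $S(\Sigma)$ is an equivariant compactification of some semidirect product $\Ga\rtimes\Gm$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $n=1$,
\item[(b)] all $V_\lambda$ are empty,
\item[(c)] $d=1$, and $(-1,0)$ is the only vector of $V$ with $a<0$.
\end{itemize}
\end{theorem}

The surfaces in \cite{DL} have Picard number at most $3$ and, apart from the two cubics, degree at least $4$. Both facts are the first case of a sharp statement valid for every index.

\begin{theorem}\label{thm:bounds}
Let $S$ be a del Pezzo surface of index $\iota$ that is an equivariant compactification of a homogeneous space for some $G_d$.
\begin{enumerate}
\item We have $\rk\Pic S\le2\iota+1$.
\item If $S$ is an equivariant compactification of some $G_d$, then $K_S^2\ge4/\iota$.
\item If $\chr K=0$, then $K_S^2\ge4/\iota$, with exactly two exceptions for each odd $\iota$. These have degree $3/\iota$ and are given by $n=2$, $V_1=\{(1,d)\}$, $V_\lambda=\emptyset$ for $\lambda\ne1$, and
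\[
d=3\iota,\ \ V=\{(-1,0)\}\qquad\text{or}\qquad d=3\iota-2,\ \ V=\{(-2,1)\}.
\]
\end{enumerate}
For every $\iota$, each of the bounds in (1) and (2) is attained by an equivariant compactification of $G_1$.
\end{theorem}

Finally we determine the length of the list. The \emph{type} of $S$ consists of its degree and the intersection matrix of the negative curves on its minimal desingularisation. Let $p(\cdot)$ be the partition function.

\begin{theorem}\label{thm:count}
Let $N(\iota)$ be the number of types occurring among the log canonical del Pezzo surfaces of index $\iota$ that are equivariant compactifications of a homogeneous space for some $G_d$. For $\iota\ge2$ we have
\[
0\le N(\iota)-p(2\iota+1)\le\exp\bigl(\pi\sqrt\iota+O(\iota^{1/4}\log^2\iota)\bigr),
\]
with an absolute implied constant. In particular,
\[
N(\iota)\sim\frac{1}{8\sqrt3\,\iota}\exp\bigl(2\pi\sqrt{\iota/3}\bigr)\qquad(\iota\to\infty).
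\]
The same holds if only equivariant compactifications of the groups $G_d$ are counted.
\end{theorem}

The main term comes from blowing up $\PP^2$ in a subscheme of length $2\iota+1$ of a line and then contracting that line. Without log canonicity there are infinitely many types already for $\iota=2$; see Remark~\ref{rem:nonlc}.

The closest earlier result beyond index one is due to Hausen and Hummel \cite{HH} (see also \cite{Hum}, and \cite{AHHL} for Picard number one). In characteristic zero, they characterise the almost homogeneous non-toric rational $\Gm$-surfaces by inequalities between intersection numbers and isotropy orders, and they determine the acting two-dimensional groups and the stabilisers. In that characteristic, Theorem~\ref{thm:main} should be seen as an explicit del Pezzo version of their criterion. Its extension to positive characteristic, and Theorems~\ref{thm:bounds} and~\ref{thm:count} in any characteristic, appear to be new. Log del Pezzo surfaces with a torus action are listed by computer for $\iota\le3$ in \cite{HHS}. Connected automorphism groups of del Pezzo surfaces with rational double points are found in \cite{CP}, and those of weak del Pezzo surfaces in all characteristics in \cite{MS}.

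Describing compactifications by invariant valuations is the method of Luna and Vust, developed for complexity one in \cite{Tim}. The geometry of $\Gm$-surfaces that we use goes back to Orlik and Wagreich \cite{OW}; compare \cite[Section~5.4]{ADHL} and \cite{HHS} for the intersection numbers. Normalised $\Ga$-actions on affine varieties of complexity one in positive characteristic are studied in \cite{LL}.

Section~\ref{sec:groups} reduces the problem to one family of actions and determines their invariant valuations. Section~\ref{sec:normal} describes all normal projective compactifications of these actions. The three theorems are proved in Section~\ref{sec:dp}.

\section{Generalities on the groups $G_d$}\label{sec:groups}

\subsection{Extending actions}
A \emph{compactification} of $U$ is a normal projective surface $S$ containing $U$ as an open subset. As $U$ is affine, $S\setminus U$ is a union of curves, the \emph{boundary curves}. We identify an irreducible curve $E$ with the valuation $\ord_E$ of the function field.

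\begin{lemma}\label{lem:extend}
Let $S,S'$ be compactifications of $U$.
\begin{enumerate}
\item If every boundary curve of $S'$ is one of $S$, then $S\dashrightarrow S'$ is a morphism. In particular, $S$ is determined by its boundary curves.
\item An action of a connected linear algebraic group on $U$ extends to $S$ if and only if the valuation of each boundary curve is invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
A curve on the normalised graph that is contracted in $S$ would also be contracted in $S'$, which is impossible. So (1) follows from Zariski's main theorem.

In (2), necessity is clear. Since $\Pic U=0$, there is a very ample divisor $D$ supported on the boundary. If the valuations are invariant, then $H^0(S,D)\subset K[U]$ is a subrepresentation. The resulting embedding is equivariant on $U$, so the closure $S$ of its image is stable.
\end{proof}

\subsection{Homogeneous spaces}
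For coprime $n,d\ge1$, let $\tau_{d,n}$ be the action
\[
(u,t)\cdot(x,y)=(t^nx,\,t^dy+u)
\]
of $G_d$ on $U$; the notation is that of \cite[Section~3]{DL}. It is transitive with stabiliser $\mu_n$. In positive characteristic there are other homogeneous spaces, because a stabiliser may meet $\Ga$. The next lemma shows that they give no further surfaces.

\begin{lemma}\label{lem:standard}
Let $S$ be an equivariant compactification of a homogeneous space for $G_{d'}$. Then $S$ is a compactification of $U$ to which some $\tau_{d,n}$ extends. If $S$ is an equivariant compactification of $G_{d'}$, we may take $n=1$.
\end{lemma}

\begin{proof}
The open orbit is $\Spec K[G_{d'}]^H$ for a finite subgroup scheme $H$. Put $c=t^{-d'}u$. Right translation by $(u',t')$ sends $t$ to $tt'$ and $c$ to $t'^{-d'}(c+u')$. The group $H\cap\Ga$ is the kernel of a non-zero additive polynomial $P$, and its ring of invariants is $K[t^{\pm1},P(c)]$. The quotient $H/(H\cap\Ga)=\mu_n$ preserves $K\oplus KP(c)$, since this is the space of $(H\cap\Ga)$-invariant polynomials in $c$ of degree at most $\deg P$. As $\mu_n$ is diagonalisable, $P(c)+c'$ is an eigenvector for some $c'\in K$. Therefore
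\[
K[G_{d'}]^H=K[x^{\pm1},y],\qquad x=t^n,\quad y=t^j(P(c)+c'),
\]
for some $j\in\ZZ$. Under left translation, $\Gm$ acts on $x,y$ with weights $n,j$. An element $u\in\Ga$ fixes $x$ and sends $y$ to $y+g(u)$, where $g(u)=t^jP(t^{-d'}u)$. The coefficients of $g$ are scalar multiples of powers of $x$. After multiplying $y$ by a power of $x$, we may assume that one of them lies in $K^*$.

Let $\nu$ be the valuation of a boundary curve. Extend it to polynomials in $u$ by taking the minimum over the coefficients. Since $K$ is infinite, this is also the minimum over the values at all $u\in K$. Let $f\in K[U]$ and write $f(x,y+Y)=\sum f_iY^i$. Then
\[
\nu(f)=\nu\Bigl(\sum_i f_i\,g(u)^i\Bigr)=\min_i\bigl(\nu(f_i)+i\nu(g)\bigr).
\]
The first equality is the invariance of $\nu$. The second holds because $g(0)=0$, so that $g$ divided by a coefficient of least valuation reduces to a non-constant polynomial. As $\nu(g)\le0$, we get $\nu(f_i)\ge\nu(f)$ for all $i$. Hence $\nu$ is invariant under all translations $y\mapsto y+u$.

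Dividing $(n,j)$ by its greatest common divisor, and inverting $x$ and $t$ if necessary, we may assume that $n,j$ are coprime and $j\ge0$. If $j>0$, then $\tau_{j,n}$ extends by Lemma~\ref{lem:extend}. If $j=0$, then invariance under scaling $x$ gives $\nu(\sum h_i(y)x^i)=\min_i\nu(h_i(y)x^i)$, and invariance under translations makes $\nu|_{K(y)}$ a multiple of the degree. So $\nu$ is monomial in $x,y$, and $\tau_{1,1}$ extends. Finally, $n=1$ if $H$ is trivial.
\end{proof}

\subsection{Invariant valuations}
Fix $\tau_{d,n}$ and let $T=\{(0,t)\}\subset G_d$. Put $z=y^n/x^d$ and choose a Laurent monomial $s$ in $x,y$ of $T$-weight $1$. Then $z,s$ generate the group of Laurent monomials.

To a primitive vector $(a,b)$ we attach the monomial valuation in $x,y$ with $\nu(x)=-a$ and $\nu(y)=-b$. To $\lambda\in K^*$ and a primitive vector $(m,l)$ with $l>0$ we attach the monomial valuation in $s,z-\lambda$ with $\nu(s)=-m$ and $\nu(z-\lambda)=l$.

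\begin{lemma}\label{lem:val}
These are all the $T$-invariant valuations of $K(x,y)/K$ with value group $\ZZ$. Those of the first kind are $G_d$-invariant if and only if $b\ge0$, and those of the second kind if and only if $l\le qdm$.
\end{lemma}

\begin{proof}
The homogeneous components of $f=\sum f_i(z)s^i$ are linear combinations of $T$-translates of $f$. So a $T$-invariant valuation satisfies $\nu(f)=\min_i\nu(f_i(z)s^i)$. Its restriction to $K(z)$ is $l\ord_\lambda$ for some $l\ge0$ and $\lambda\in\PP^1$. It is of the first kind if $l=0$ or $\lambda\in\{0,\infty\}$, and of the second kind otherwise.

Every homogeneous element of $K[U]$ is a scalar times a product of factors $x^{\pm1}$, $y$ and $f_\mu=y^n-\mu x^d$ with $\mu\in K^*$. Hence $\nu$ is $\Ga$-invariant if and only if no translation decreases its value on one of these factors. For $y$ this means $\nu(y)\le0$. For $u\ne0$ the polynomial $(y+u)^n-y^n$ has degree $n-q$ in $y$, so the remaining conditions are
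\[
(n-q)\nu(y)\ge\nu(f_\mu).
\]
They hold whenever $\nu(f_\mu)\le n\nu(y)$. The only other case is a valuation of the second kind with $\mu=\lambda$. There $\nu(y)=-dm$ and $\nu(f_\lambda)=l-ndm$, which gives $l\le qdm$. This inequality also implies $\nu(y)\le 0$.
\end{proof}

\section{Actions on normal surfaces}\label{sec:normal}

We picture the $T$-invariant valuations as the primitive lattice points in half-planes $\Pi_\lambda=\{(m,l):l\ge0\}$, for $\lambda\in\PP^1$, glued along $l=0$. The union $\Pi_0\cup\Pi_\infty$ is identified with the $(a,b)$-plane, with its lattice $\ZZ^2$, through $(m,l)=(a/n,|da-nb|)$. The vectors $\pm w$ become $(\pm1,0)$.

Let $\Sigma$ be a datum, for the moment without condition \eqref{eq:adm}. The vectors $\pm w$ and those of $C_\lambda$ define a fan with support $\Pi_\lambda$. This gives a toric surface in the coordinates $s$ and $z-\lambda$ (or $1/z$ if $\lambda=\infty$). Over suitable neighbourhoods of the points $\lambda$, these surfaces glue to a $\QQ$-factorial projective $T$-surface with a ruling
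\[
z\colon X\to\PP^1.
\]
It has disjoint sections $E_\pm$ corresponding to $\pm w$. If $C_\lambda$ consists of $(m_1,l_1),\dots,(m_r,l_r)$, the fibre over $\lambda$ is a chain $\sum l_jD_{\lambda,j}$ leading from $E_+$ to $E_-$. For $\lambda\ne\infty$ the last curve of the chain is the closure of $\{y^n=\lambda x^d\}\subset U$. Removing $E_\pm$ and all other curves of the chains leaves exactly $U$.

The section $E_+$ meets the first curve of a chain with intersection number $1/l_1$, and $E_-$ meets the last with intersection number $1/l_r$. The divisor of $x$ is $-n(E_+-E_-+\sum m_jD_{\lambda,j})$. Hence
\begin{equation}\label{eq:sections}
E_+^2=-e,\qquad E_-^2=m'/l'<0,
\end{equation}
where $(m',l')$ is the last member of $C_\infty$.

\begin{lemma}\label{lem:trivial}
Let $E$ be $E_+$ or $E_-$. A Cartier divisor $D$ on $X$ with $D\cdot E=0$ is principal in a neighbourhood of $E$.
\end{lemma}

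\begin{proof}
We may assume that $D$ is supported on $E_\pm$ and on fibres. Near the point of $E$ over $\lambda\in K$ it is then the divisor of $s^k(z-\lambda)^{k_\lambda}$, with $k$ independent of $\lambda$. Subtract the divisor of $s^k\prod(z-\lambda)^{k_\lambda}$. Near $E$, what remains is a multiple of one curve over $\infty$. This multiple is zero since $D\cdot E=0$.
\end{proof}

\begin{proposition}\label{prop:normal}
For every datum $\Sigma$ there is a unique compactification $S(\Sigma)$ of $U$ whose boundary curves are given by $V$ and the $V_\lambda$. These are precisely the compactifications to which $\tau_{d,n}$ extends. They are $\QQ$-factorial, of Picard number $\#V+\sum\#V_\lambda-1$.
\end{proposition}

\begin{proof}
We must contract $E_-$, and also $E_+$ if $w\notin V$. These curves are negative by \eqref{eq:adm} and \eqref{eq:sections}. Let $M$ be ample on $X$, and let $Z$ be the positive combination of these curves for which $M+Z$ is orthogonal to each of them. After scaling, $Z$ is Cartier, $M$ is very ample and $H^1(X,M)=0$. By Lemma~\ref{lem:trivial}, $\mathcal O_Z(M+Z)$ has a nowhere vanishing section, and this lifts to $X$. Thus $|M+Z|$ is free, and its Stein factorisation is the required contraction
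\[
\pi\colon X\to S(\Sigma).
\]
Lemma~\ref{lem:trivial} also shows that $S(\Sigma)$ is $\QQ$-factorial. Its class group is generated by the boundary curves, the only relation being the divisor of $x$. Uniqueness and the extension of the action follow from Lemmas~\ref{lem:extend} and~\ref{lem:val}.

Conversely, suppose that $\tau_{d,n}$ extends to $S$. By Lemma~\ref{lem:val} the boundary curves define sets $V$ and $V_\lambda$. Some vector of $V$ has $a<0$, since $x$ has a zero. By Lemma~\ref{lem:extend} there is a morphism $X\to S$. If $w\notin V$, it contracts $E_+$, so that $e>0$.
\end{proof}

\section{Actions on del Pezzo surfaces}\label{sec:dp}

\subsection{The anticanonical class}
Let $S=S(\Sigma)$. Let $\phi$ be the function on $\bigcup\Pi_\lambda$ that is linear on each cone of our fans, equals $1$ on the members of the chains, and satisfies $\phi(w)=A$ and $\phi(-w)=B$. For a chain of length $r$, put $\sigma_0=A$ and $\sigma_r=-B$. Then $\sigma_0,\dots,\sigma_r$ are the coefficients of $m$ in the successive linear pieces of $\phi|_{\Pi_\lambda}$.

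\begin{proposition}\label{prop:ample}
The value of $\phi$ at a primitive lattice point is the log discrepancy over $S$ of the corresponding valuation. We have
\begin{equation}\label{eq:degrees}
-\pi^*K_S\cdot E_+=\chi-Ae,\qquad-\pi^*K_S\cdot D_{\lambda,j}=(\sigma_{j-1}-\sigma_j)/l_j.
\end{equation}
The surface $S$ is a del Pezzo surface if and only if $\Sigma$ is convex. Its index is the least $\iota\ge1$ such that $\iota\phi$ is integral on all lattice points. It is log canonical if and only if $A\ge0$.
\end{proposition}

\begin{proof}
Let $\Lambda\subset\PP^1$ be a finite set containing $0$, $\infty$ and all $\lambda$ with $V_\lambda\ne\emptyset$, and let $F$ be a fibre. Let $A',B'$ be the log discrepancies of $E_+,E_-$. Computing the divisor of $dz\wedge ds/s$ in the toric charts gives
\[
-\pi^*K_S\sim A'E_++B'E_-+\sum_{\lambda\in\Lambda}\sum_jD_{\lambda,j}+(2-\#\Lambda)F.
\]
By \eqref{eq:sections}, the intersection with $E_+$ is $\chi-A'e$, and that with $E_-$ is $(B'm'+1)/l'+1/n$. A contracted curve has intersection number $0$, and a curve on $S$ has log discrepancy $1$. Hence $A'=A$ and $B'=B$. The assertions on log discrepancies and the second formula in \eqref{eq:degrees} are now the usual toric ones. The assertion on the index follows from the toric Cartier criterion and Lemma~\ref{lem:trivial}.

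Every effective divisor on $S$ is linearly equivalent to a $T$-invariant one. The cone of curves is therefore spanned by the images of $E_+$ and the $D_{\lambda,j}$ with $\lambda\in\Lambda$. By Kleiman's criterion and \eqref{eq:degrees}, ampleness of $-K_S$ is equivalent to convexity.
\end{proof}

From now on $\Sigma$ is convex, so that $\phi$ is convex on each $\Pi_\lambda$. Write $\phi=Am+c_\lambda l$ on the cone of $\Pi_\lambda$ containing $w$. Then
\begin{equation}\label{eq:support}
Am+c_\lambda l\le\phi\quad\text{on }\Pi_\lambda .
\end{equation}
For $\lambda\in K^*$ put $\gamma_\lambda=1-c_\lambda$, and call $\lambda$ \emph{simple} if $V_\lambda=\{(m,1)\}$ for some $m$. Whenever $\phi$ is written with two arguments, these are the coordinates $(a,b)$.

\begin{lemma}\label{lem:convex}
\begin{enumerate}
\item We have $\gamma_\lambda\ge0$ and $\sum_{\lambda\in K^*}\gamma_\lambda\le c_0+c_\infty$.
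\item Suppose that $A>0$ and $V_\lambda\ne\emptyset$. Then $\gamma_\lambda=Am_\lambda$ if $\lambda$ is simple, and $\gamma_\lambda>1/2$ otherwise.
\item The function $\phi$ is convex on the $(a,b)$-plane, and strictly convex across the rays of $V$. In particular, no three vectors of $V$ are collinear.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying \eqref{eq:support} to the last member of $C_\lambda$ gives $\gamma_\lambda\ge0$. Summing $1-c_\lambda=1-(1-Am_\lambda)/l_\lambda$ over $\PP^1$ gives
\[
c_0+c_\infty=\sum_{\lambda\in K^*}\gamma_\lambda+(\chi-Ae).
\]
This proves (1). It also shows that $c_0+c_\infty\ge0$, strictly so if $w\in V$, which is the required convexity across $w$. On the two cones containing $-w$, the coefficients of $l$ are $1/n$ and $-1/n$, so $\phi$ is linear across $-w$. The other rays are covered by \eqref{eq:convex}, and (3) follows.

If all members of $C_\lambda$ have $l=1$, then $\sigma_1=\dots=\sigma_{r-1}=0$ and so $r\le2$. Thus a non-empty $V_\lambda$ with $\lambda$ not simple contains a vector with $l\ge2$. Then \eqref{eq:support} gives $c_\lambda<1/2$. The formula for simple $\lambda$ is immediate.
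\end{proof}

\subsection{The classification}
We first separate the toric surfaces from the others.

\begin{lemma}\label{lem:toric}
\begin{enumerate}
\item If $S$ is toric, then it is given by a datum with $n=d=1$ in which all $V_\lambda$ are empty.
\item If $S$ is not toric, then $A\le1<B$. Moreover, $S$ determines $X$, together with $E_\pm$ and the $T$-action, up to isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Actions of smooth connected groups lift to the minimal desingularisation $\tS$ and descend along birational morphisms of normal projective surfaces.

(1) The group $\Ga$ acts non-trivially on $\tS$. By Demazure \cite{Dem}, the connected automorphism group of a smooth complete toric variety is generated by the torus and its root subgroups. So there is an integral linear form that is $-1$ on one ray generator of $\tS$ and non-negative on all others. That ray belongs to the fan of $S$, since this fan is complete. Choose coordinates in which the form is $b$ and the generator is $(0,-1)$. Then $S$ compactifies $U$, and $\tau_{1,1}$ extends by Lemmas~\ref{lem:extend} and~\ref{lem:val}.

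(2) Clearly $B>1$. Suppose that $A>1$. Curves on $\tS$ have log discrepancy at most $1$, so neither $E_+$ nor $E_-$ is one of them. These are the only $T$-invariant valuations with trivial action on the residue field, so $T$ has finitely many fixed points on $\tS$. The same then holds on each surface in a sequence of blow-downs from $\tS$ to $\PP^2$ or a Hirzebruch surface. On the last one, $T$ lies in a two-dimensional torus. This torus fixes every isolated $T$-fixed point, so it lifts step by step to $\tS$. Hence $S$ is toric, a contradiction.

As $S$ is not toric, $T$ is a maximal torus of the linear algebraic group $\Aut(S)$, and so is unique up to conjugation. It determines the pair $\{E_+,E_-\}$, and hence $X$. The inequality $A<B$ distinguishes $E_+$ from $E_-$, and thereby $t$ from $t^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Lemma~\ref{lem:standard} and Propositions~\ref{prop:normal} and~\ref{prop:ample}.

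In case (a), the action $\tau_{d,1}$ is free on $U$. In case (b), $\tau_{1,1}$ extends by Lemmas~\ref{lem:extend} and~\ref{lem:val}. In case (c), $S$ also compactifies $\Spec K[y^{\pm1},x]$. The function $x$ vanishes on no curve of this new boundary, and the vectors of $V_\lambda$ satisfy $l\le qm\le nm$. The same two lemmas, with $x$ and $y$ interchanged, show that $\tau_{n,1}$ extends.

Conversely, suppose that $S$ is an equivariant compactification of a semidirect product, that $n>1$, and that some $V_\lambda$ is non-empty. We must prove (c). Note that a vector of $V$ with $a<0$ has $nb-da=1$ only if $d=1$ and $(a,b)=(-1,0)$.

If $S$ is toric, then $T$ lies in a two-dimensional torus. This acts on $X$, and non-trivially on the base $\PP^1$. So at most two fibres are reducible or non-reduced. The fibres over $0$ and $\lambda$ are of this kind. Hence $C_\infty$ is a single vector with $l=1$, which gives (c).

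If $S$ is not toric, Lemma~\ref{lem:standard} provides a second datum for $S$ with $n'=1$, in coordinates $x',y'$ and with $z'=y'/x'^{d'}$. By Lemma~\ref{lem:toric}, we may assume that both data give the same $X$, $E_\pm$ and $T$-action. In each fibre other than $z'=\infty$, the last curve has multiplicity $1$ and $x'$ is a unit along it. The last curve $\{y=0\}$ over $z=0$ has multiplicity $n>1$, so $z=0$ is the fibre $z'=\infty$. The last curve over $z=\infty$ therefore has multiplicity $1$. Thus $d=1$, and this curve is $(-1,0)$.

Now $x'/y$ is a function of $z$ with no zero or pole outside $z=0$, so it is constant. After subtracting a multiple of $x'^{d'}$ from $y'$, we may assume that $zz'$ is constant too. Up to scalars, we then have $x'=y$ and $y'=xy^{d'-n}$. The function $y'$ vanishes on no boundary curve of the second datum. One of these curves is $\{y=0\}$, so $d'\le n$. Any $(a,b)\in V\setminus\{(-1,0)\}$ with $a<0$ would be another, since it is not last in its chain. But $y'$ has order $-a+(n-d')b>0$ along it. So there is no such vector, and (c) holds.
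\end{proof}

\subsection{Picard number and degree}
Let $\iota$ be the index of $S$ and put $L=-\iota K_S$. Then $L\cdot E$ is a positive integer for every curve $E$ on $S$. For a boundary curve $E$, let $a_E$ and $b_E\ge0$ be the pole orders of $x$ and $y$. Put $\beta=\phi(0,1)$ and $h=\iota(1+\beta)$. We have
\begin{gather}
\sum_{a_E>0}a_E\,(L\cdot E)=\sum_{a_E<0}|a_E|\,(L\cdot E)=h,\label{eq:x}\\
\sum_E b_E\,(L\cdot E)=\iota\bigl(\phi(1,0)+\phi(-1,0)\bigr).\label{eq:y}
\end{gather}
Indeed, these sums are the $L$-degrees of general members of the pencils defined by $x$ and $y$. Consider a smooth compactification of $U$ dominating $S$ and $\PP^1\times\PP^1$. There, such a member has anticanonical degree $2$. It meets the boundary transversally, once in the curve $(0,1)$ for $x$, and once in each of the curves $(\pm1,0)$ for $y$. The formulae follow since $\phi$ gives the log discrepancies.

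If $n=1$, the substitution $y\mapsto y-\lambda x^d$ commutes with the action. By this and Lemma~\ref{lem:toric}, every surface in Theorem~\ref{thm:main} has a datum that is \emph{reduced}, meaning that one of the following holds.
\begin{itemize}
\item $S$ is toric, $n=d=1$ and all $V_\lambda$ are empty. We then put $W=V$.
\item $S$ is not toric, and if $n=1$, then $V$ contains a vector with $da>b$. We then put $W=V\cup\{w\}$.
\end{itemize}
In both cases $\phi\le1$ on $W$, and $\phi(0,-1)=1$.

\begin{lemma}\label{lem:picard}
The surface $S$ has at most $2\iota+2$ boundary curves.
\end{lemma}

\begin{proof}
Their number $k=\rk\Pic S+1$ does not depend on the datum, which we take to be reduced. Write $k=k_-+k_0+k_+$ according to the sign of $a_E$. We have $k_0\le1$, and $k_0=0$ unless $\beta=1$. The curves with $a_E<0$ all come from $V$, and by Lemma~\ref{lem:convex} each value of $a$ occurs at most twice in $V$. So \eqref{eq:x} gives
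\[
k_+\le h,\qquad 2k_--2\le h,\qquad 3k_--6\le h.
\]
Let $\alpha$ be the left derivative of $\phi(\cdot,1)$ at $0$. By convexity,
\begin{equation}\label{eq:alpha}
\phi(a,b)\ge\alpha a+\beta b\qquad\text{for all }(a,b).
\end{equation}
If $S$ is toric, we may replace $x$ by $x^{-1}$, and so assume that $\alpha\le0$.

\emph{Case 1: $\beta\le1/2$.} Here $k\le h+(2+h/3)\le2\iota+2$.

\emph{Case 2: $\beta>1/2$ and $\alpha>0$.} Then $S$ is not toric and $\beta d<A\le1$. So $d=1$, $A>1/2$, $k_0=0$ and $h\le2\iota-1$. We claim that at most five boundary curves have $a_E=1$. At most two come from $V$. Any other requires $n=1$ and is the vector $(1,1)$ of some $V_\lambda$. For $n=1$, \eqref{eq:support} gives $c_0\le1$ and $c_\infty\le\beta<1$. By Lemma~\ref{lem:convex}, at most three $V_\lambda$ are then non-empty, which proves the claim. Therefore $2k_+-5\le h$, and $k\le h+7/2<2\iota+3$.

\emph{Case 3: $1/2<\beta\le1$ and $\alpha\le0$.} As $k_+\le2\iota$, we may assume that $k_-+k_0\ge3$. By \eqref{eq:alpha}, the vectors of $V$ with $a\le0$ have $b\le1$. So they are $(-1,0)$ and exactly two vectors with $b=1$. Strict convexity then gives $\phi(a,b)>b$ for $a,b>0$. Hence $(1,0)$ is the only vector of $W$ with $a>0$. Thus $S$ is toric and $k=4$.

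\emph{Case 4: $\beta>1$ and $\alpha\le0$.} By \eqref{eq:alpha}, the only vector of $V$ with $a\le0$ is $(-1,0)$. So $\alpha=-1$, and all other vectors of $W$ have $b\le a$. If one of them has $b<a$, then
\[
a\,\phi(1,0)\le\phi(a,b)+b\,\phi(0,-1)\le1+b\le a.
\]
By \eqref{eq:y}, at most $2\iota$ boundary curves have $b_E>0$, and only $(\pm1,0)$ can have $b_E=0$. Otherwise $W=\{(-1,0),(1,1)\}$. As the datum is reduced, this forces $S=\PP^2$.
\end{proof}

\begin{lemma}\label{lem:degree}
If $q=1$ and $\iota K_S^2\le3$, then $\iota$ is odd and, after rescaling $x$, $\Sigma$ is one of the two data in Theorem~\ref{thm:bounds}(3).
\end{lemma}

\begin{proof}
The divisor of $dx\wedge dy/x=\pm y\,(ds/s)\wedge(dz/z)$ is $-\sum(1+\delta_E)E$. Here $\delta_E=b$ for $(a,b)\in V$, and $\delta_E=dm-l$ for $(m,l)\in V_\lambda$. Since $q=1$, all $\delta_E$ are non-negative. We obtain
\begin{equation}\label{eq:K2}
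\iota K_S^2=\sum_E(1+\delta_E)(L\cdot E).
\end{equation}
If some $\delta_E$ is positive, this is at least $k+1$. If all vanish, then $(-1,0)$ is the only boundary curve with $a_E\le0$, and by \eqref{eq:x} the sum is at least $2(k-1)$. In either case there are just two boundary curves $E_1,E_2$, with $a_{E_1}<0<a_{E_2}$ and
\[
|a_{E_1}|\,(L\cdot E_1)=a_{E_2}\,(L\cdot E_2).
\]

Suppose that $E_2$ comes from $V$, as we can arrange if $n=1$. Then $S$ is toric with three rays, one of them $(0,-1)$, so $\delta_{E_1}+\delta_{E_2}\ge1$. By \eqref{eq:K2} equality holds and $L\cdot E_1=L\cdot E_2=1$. One of the two vectors is $(\pm1,0)$, so the other is $(\mp1,1)$. Thus $S=\PP^2$, which has degree $9$, a contradiction.

Hence $n\ge2$ and, after rescaling $x$, the curve $E_2$ comes from $V_1$. Since $a_{E_2}=nm\ge2$, the curve $E_1$ contributes at least $2$ to \eqref{eq:K2}. It follows that $L\cdot E_2=1$ and $\delta_{E_2}=0$, so $V_1=\{(1,d)\}$. Moreover, either $V=\{(-1,0)\}$ and $n=2$, or $V=\{(-n,1)\}$. By \eqref{eq:degrees},
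\[
1/\iota=-K_S\cdot E_2=(A+d-1)/d.
\]
In the first case $e=1/(2d)$ and $\chi=2/d-1/2$, so $A=4-d$ and $d=3\iota$. In the second case
\[
e=\frac1d-\frac1{n(d+1)},\qquad\chi=\frac1n+\frac1d+\frac1{n(d+1)}-1,
\]
which gives $n+nd-d=3\iota$. So $n$ is coprime to $\iota$. But $\phi(-1,0)=2/n$, so $n\mid2\iota$. Thus $n=2$ and $d=3\iota-2$. In both cases $\iota$ is odd, because $d$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Part (1) is Lemma~\ref{lem:picard}. The number $\iota K_S^2$ is an integer. So (2) follows from Lemmas~\ref{lem:standard} and~\ref{lem:degree}, and the exceptions in (3) are among those listed.

Conversely, let $\iota$ be odd. The two data have $A=4-d$ and $A=4-d-2/\iota$, respectively. Both have $e>0$, $B=d+2$, and $\sigma_1=1-d$ in the chain $C_1$, so they are convex. The linear pieces of $\phi$ on the $(a,b)$-plane are
\begin{align*}
&-a-b,&&-a+(2/\iota-1)b,&&2a-b&&\text{for the first datum},\\
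&-a-b,&&(1/\iota-1)a+(2/\iota-1)b,&&(2-1/\iota)a-b&&\text{for the second}.
\end{align*}
The other pieces are $Am+(1-1/\iota)l$, $(1-d)m+l$, $Am+l$ and $-Bm+l$. So the index is $\iota$, and \eqref{eq:K2} gives degree $3/\iota$. The point $\pi(E_+)$ is singular since $A\le1$. The first surface is smooth elsewhere, while the second has an $\mathbf A_1$-point at $\pi(E_-)$. So the two are not isomorphic.

It remains to show that the bounds are attained. For (2), take the toric surface with rays $(0,-1)$ and $(\pm2\iota,1)$, on which $\tau_{1,1}$ acts. Here $\phi=\max(b,|a|/\iota-b)$, the index is $\iota$ and the degree is $4/\iota$.

For (1), take a partition $2\iota+1=m_1+\dots+m_r$ and distinct $\lambda_1,\dots,\lambda_r\in K^*$. Put
\begin{equation}\label{eq:partition}
n=d=1,\qquad V=\{(-1,0)\},\qquad V_{\lambda_i}=\{(m_i,1)\},
\end{equation}
all other $V_\lambda$ being empty. Then $e=2\iota$, $\chi=2$, $A=1/\iota$ and $B=2$, and each chain of length two has $\sigma_1=0$. We obtain a log terminal del Pezzo surface of index $\iota$ and Picard number $r$ that compactifies $G_1$. Now take $r=2\iota+1$.
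\end{proof}

\begin{remark}
Part (3) fails in every positive characteristic. Let $n=\chr K$, and let $d$ be coprime to $n$ with $\iota=nd-n-d>0$. Take $V=\{(-1,0)\}$ and $V_1=\{(1,n+d)\}$, which is allowed since $q=n$. Then $B=n+d$, $\sigma_1=1-B$ and $A=\sigma_1+B/\iota$. This is a del Pezzo surface of index $\iota$ and degree $1/\iota$. For $\{n,d\}=\{2,3\}$ it has degree $1$ and type $\mathbf E_8$, in agreement with the tables of \cite{MS}.
\end{remark}

\subsection{The number of types}
From now on $\iota\ge2$. The \emph{shape} of a datum consists of $w$, $V$ and the multiset of the non-empty $V_\lambda$. The shape determines the type. Indeed, $\tS$ arises from the minimal toric desingularisation of $X$ by successively contracting $(-1)$-curves that are exceptional over $S$, and its negative curves are $T$-invariant. We therefore count shapes.

\begin{lemma}\label{lem:size}
If $\Sigma$ is reduced and $A>0$, then $w$ and all vectors of $V$ and the $V_\lambda$ have coordinates $O(\iota^7)$. Moreover,
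\begin{equation}\label{eq:c}
c_0\le1/l\ \text{ for }(m,l)\in C_0,\qquad c_\infty\le A+1/l\ \text{ for }(m,l)\in C_\infty.
\end{equation}
\end{lemma}

\begin{proof}
We have $m\ge0$ on $C_0$ and $m\ge-l$ on $C_\infty$, so \eqref{eq:c} follows from \eqref{eq:support}.

On the $(a,b)$-plane, $\phi$ is subadditive and at least $1/\iota$ on non-zero lattice points. The set $W$ contains vectors with $a<0$, with $a>0$ and with $b>0$. For $(a,b),(a',b')\in W$ with $a'<0<a$, we have
\[
(|a'|b+ab')/\iota\le\phi(0,|a'|b+ab')\le|a'|+a.
\]
Hence $b\le2\iota|a|$ for all $(a,b)\in W$ with $a\ne0$. From $\phi(a,0)\le1+b$ we get $\phi(\pm1,0)\le2\iota+1$ and $|a|\le\iota(1+b)$. From $\phi(0,b)\le1+\phi(-a,0)$ we then get $\phi(0,1)=O(\iota^2)$. Thus $\phi(v)=O(\iota^2\|v\|)$ for all $v$, in the maximum norm.

Let $v\in W$, $R=\|v\|$ and $Q\ge2$. By Dirichlet's approximation theorem, there is an integer $1\le j\le Q$ such that $jv/R$ lies within $1/Q$ of a non-zero lattice point. So $1/\iota\le Q/R+O(\iota^2/Q)$. Taking for $Q$ a large multiple of $\iota^3$ gives $R=O(\iota^4)$. This settles the toric case.

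Otherwise $1/\iota\le A\le1$ and $B=O(\iota^5)$. For $(m,l)\in V_\lambda$, \eqref{eq:degrees} gives $l\le\iota(A+B)=O(\iota^6)$. By Lemma~\ref{lem:convex} and \eqref{eq:c} we have $c_\lambda\ge-2$. So \eqref{eq:support} gives $m\le\iota(1+2l)$.
\end{proof}

The key point is that the chains are short. The proof uses the integrality of both the vectors and the linear pieces of $\iota\phi$.

\begin{lemma}\label{lem:short}
If $\Sigma$ is reduced and $A>0$, then every chain has $O(\iota^{1/4}\log\iota)$ members.
\end{lemma}

\begin{proof}
Write the members as primitive vectors $v_i=(X_i,Y_i)\in\ZZ^2$, in anticlockwise order, using the coordinates $(a,b)$ for $C_0$ and $C_\infty$. Let $(P_i,Q_i)\in\iota^{-1}\ZZ^2$ be the linear form equal to $1$ on $v_i$ and $v_{i+1}$, and put $\Delta_i=\det(v_i,v_{i+1})\ge1$. Then
\[
v_{i+1}-v_i=\Delta_i(-Q_i,P_i),\qquad(P_i,Q_i)-(P_{i-1},Q_{i-1})=\kappa_i(-Y_i,X_i).
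\]
Here $\kappa_i>0$ by strict convexity, and so $\kappa_i\ge1/\iota$ because $v_i$ is primitive. Also $\kappa_i\Delta_{i-1}\Delta_i=\det(v_i-v_{i-1},v_{i+1}-v_i)$ is a positive integer. Whenever the denominators do not vanish, we therefore have
\begin{equation}\label{eq:key}
\frac1\iota\le\kappa_i^2\Delta_{i-1}\Delta_i
=\frac{(Q_i-Q_{i-1})^2}{Q_{i-1}Q_i}\cdot\frac{(X_i-X_{i-1})(X_{i+1}-X_i)}{X_i^2}.
\end{equation}

The $v_i$ lie in an open half-plane, so $X_i$ vanishes at most once and changes sign at most once. Where $X_i$ has constant sign, $Q_i$ is strictly monotone, and conversely. After discarding $O(1)$ indices, we are left with $O(1)$ intervals on which both sequences are monotone, non-zero and of constant sign. By Lemma~\ref{lem:size}, their absolute values lie between $1/\iota$ and $O(\iota^7)$. So on each interval $\log|X_i|$ and $\log|Q_i|$ have total variation $O(\log\iota)$. On the other hand, \eqref{eq:key} shows that at every interior index
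\[
\Bigl|\log\frac{Q_i}{Q_{i-1}}\Bigr|+\Bigl|\log\frac{X_i}{X_{i-1}}\Bigr|+\Bigl|\log\frac{X_{i+1}}{X_i}\Bigr|\gg\iota^{-1/4}.
\]
Summing over $i$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The singularities of the surface \eqref{eq:partition} are one point $\frac1{2\iota}(1,1)$ and a point $\mathbf A_{m_i-1}$ for each $m_i\ge2$. They can be read off from the type, and they determine the partition. This gives $p(2\iota+1)$ types, all of them compactifying $G_1$. It remains to bound the number of shapes of reduced data needed for the other log canonical surfaces.

Suppose first that $A=0$. Then $\sum(1-1/l_\lambda)=2$, so all $l_\lambda\le6$ and at most four of them exceed $1$. By \eqref{eq:convex}, $l$ decreases strictly along each chain. Hence at most four chains have more than one member, and each has at most six. The last members of $C_0$ and $C_\infty$ give $n\le6$ and $nb+d|a|\le6$. Since $\sigma_j\le-1/\iota$, we have $0<m_jl_{j+1}-m_{j+1}l_j\le5\iota$, so all $m_j$ are $O(\iota)$. There are thus $\iota^{O(1)}$ such shapes.

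Now let $A>0$, and let $M$ be the sum of the $m_\lambda$ over the simple $\lambda$. If $S$ is toric, all $V_\lambda$ are empty. Otherwise, Lemma~\ref{lem:convex} and \eqref{eq:c} give
\begin{equation}\label{eq:budget}
AM+\sum_{\lambda\text{ not simple}}\gamma_\lambda\le c_0+c_\infty\le2+A\le3.
\end{equation}
So at most five non-empty $V_\lambda$ belong to a $\lambda$ that is not simple. By Lemmas~\ref{lem:size} and~\ref{lem:short}, there are at most $\exp(O(\iota^{1/4}\log^2\iota))$ possibilities for these sets together with $w$ and $V$. The rest of the shape is a partition of $M$. We use the formula
\[
p(j)\sim\frac{1}{4\sqrt3\,j}\exp\bigl(\pi\sqrt{2j/3}\bigr)
\]
of Hardy and Ramanujan \cite{HR}. It shows that the number of shapes with $M\le3\iota/2+1$ is at most $\exp(\pi\sqrt\iota+O(\iota^{1/4}\log^2\iota))$.

Finally, suppose that $M>3\iota/2+1$. If some member of some chain had $l\ge2$, then Lemma~\ref{lem:convex}(2) or \eqref{eq:c} would improve \eqref{eq:budget} to $AM\le3/2+A$. This contradicts $A\ge1/\iota$. So $l=1$ throughout. It follows that $n=d=1$, that $(-1,0)\in V$, and that every chain has at most two members. Moreover \eqref{eq:budget} gives $A<2/\iota$, so $A=1/\iota$ and $w\notin V$.

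Each boundary curve other than $(-1,0)$ is now a monomial valuation in suitable linear coordinates, along which one linear form in $x,y$ has pole order $m-1$ and all forms not proportional to it have pole order $m$, for some $m\ge1$. Different curves single out non-proportional forms. After a general linear change of $x,y$, the surface is therefore given by a datum of the form \eqref{eq:partition}, and $1/\iota=A=2/(\sum m_i-1)$ gives $\sum m_i=2\iota+1$. So $S$ is one of the surfaces already counted.

This proves the inequalities for both counting problems. The asymptotic formula follows from that for $p(2\iota+1)$, since $\pi<2\pi/\sqrt3$.
\end{proof}

\begin{remark}\label{rem:nonlc}
Let $n=1$, $d\ge4$ and $V=\{(-1,0)\}$, and let $V_\lambda=\{(1,4)\}$ for exactly two values of $\lambda$, the others being empty. Then $e=-\chi=1/2-1/d$, so $A=-1$, while $\sigma_1=-3$ and $B=d+1$. By Proposition~\ref{prop:ample} and \eqref{eq:K2}, this is a del Pezzo compactification of $G_d$ of index $2$ and degree $d-2$. Hence log canonicity cannot be dropped from Theorem~\ref{thm:count}, although Theorem~\ref{thm:bounds} does not require it.
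\end{remark}

\end{document}
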